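\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{blank}[thm]{}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Equivariant MRC fibrations]{Equivariant MRC fibrations for endomorphisms of compact K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H50, 32J27, 14M22, 14E30}
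\keywords{surjective endomorphism, K\"ahler variety, MRC fibration, cycle space, ramification divisor}

\begin{abstract}
Matsumura and Zhong asked whether a surjective endomorphism of a klt compact K\"ahler variety descends, after iteration, to a holomorphic endomorphism of the base of some maximal rationally connected fibration.
We give a positive answer for all normal compact K\"ahler varieties.
No iteration is needed, and one K\"ahler base works for all endomorphisms.
In the klt case, the base can be chosen to be a finite quotient of a K\"ahler manifold to which every induced map lifts as an \'etale endomorphism.
In the smooth case, no quotient is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, a \emph{variety} is an irreducible and reduced compact complex space.
Let $f$ be a surjective holomorphic endomorphism of a normal K\"ahler variety $X$.
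If $X$ is a ruled surface over a curve of positive genus, then $f$ sends rulings to rulings and induces an \'etale endomorphism of the curve.
In higher dimensions, the ruling is replaced by the maximal rationally connected (MRC) fibration $X\dashrightarrow Y$.
Its base is only defined up to bimeromorphic equivalence, and a priori $f$ only induces a meromorphic self-map of it.
To study $f$ by induction on the dimension, one needs a model of $Y$ on which this self-map is holomorphic.

For projective varieties, such a model is given by Nakayama's Chow reduction (cf.~\cite[Theorem 4.19]{Nak10}, \cite[Theorem 7.2]{MZ22}).
The case of \'etale endomorphisms of projective manifolds is treated by Nakayama and Zhang \cite{NZ09}.
In the K\"ahler category, H\"oring and Peternell \cite{HP11} studied endomorphisms of non-algebraic threefolds, while Zhong \cite{Zho21} and Matsumura and Zhong \cite{MaZ26b} studied int-amplified endomorphisms.
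For arbitrary endomorphisms, the following question was left open in \cite[Question 1.10]{MaZ26a}.

\begin{question}[Matsumura--Zhong]\label{main-que}
Let $f$ be a surjective endomorphism of a klt K\"ahler variety $X$.
Can one choose an MRC fibration $\pi:X\dashrightarrow Y$ so that $\pi\circ f^s=g\circ\pi$ for some $s\ge 1$ and some surjective endomorphism $g$ of $Y$?
\end{question}

Our first theorem answers Question \ref{main-que} with $s=1$ and without the klt assumption.

\begin{theorem}\label{main-thm-normal}
Let $X$ be a normal K\"ahler variety.
Then there is an MRC fibration $\pi:X\dashrightarrow Y$ to a normal K\"ahler variety, with graph equidimensional over $Y$, such that the following hold for every surjective endomorphism $f$ of $X$.
\begin{enumerate}
\item There is a unique finite surjective endomorphism $g$ of $Y$ with $\pi\circ f=g\circ\pi$.
\item The endomorphism $g$ is quasi-\'etale.
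\item Every component of the ramification divisor $R_f$ dominates $Y$.
\end{enumerate}
\end{theorem}

Like the Chow reduction, this construction gives no control on the singularities of $Y$.
Under the assumption of Question \ref{main-que}, we can resolve them equivariantly up to a finite quotient.

\begin{theorem}\label{main-thm-klt}
Let $X$ be a klt K\"ahler variety.
Then there are a non-uniruled compact K\"ahler manifold $M$, a finite group $G$ acting on $M$, and an MRC fibration $\pi:X\dashrightarrow M/G$ with the following property.
Every surjective endomorphism $f$ of $X$ descends to a surjective endomorphism $g$ of $M/G$, and $g$ lifts to a finite \'etale endomorphism of $M$.
If $X$ is smooth, then we may take $G=\{1\}$.
\end{theorem}

The group $G$ is necessary for singular $X$; see Remark \ref{rem-sharp}.
For manifolds, we have the following consequence.
Its second part extends the reduction of Nakayama and Zhang \cite{NZ09} for uniruled manifolds to the K\"ahler case.

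\begin{corollary}\label{main-cor}
Let $f$ be a surjective endomorphism of a compact K\"ahler manifold $X$, and let $g:M\to M$ be as in Theorem \ref{main-thm-klt} with $G=\{1\}$.
\begin{enumerate}
\item We have $\deg g=[\pi_1(X):f_*\pi_1(X)]$. If $\pi_1(X)$ is finite, then $g$ is an automorphism.
\item If $f$ is \'etale, then it lifts to an \'etale endomorphism of a smooth K\"ahler modification of $X$ on which the map to $M$ is holomorphic.
\end{enumerate}
\end{corollary}

Here is an outline of the proofs.
The model $Y$ in Theorem \ref{main-thm-normal} is the analogue of the Chow reduction in Barlet's cycle space.
The map $g$ is holomorphic because it agrees with the direct image of cycles, up to a constant multiplicity; see Section \ref{sec-cycle}.
This already answers Question \ref{main-que}, and it uses only classical results.
The ramification formula and Ou's characterization of uniruledness \cite{Ou25} then show that $g$ is quasi-\'etale.

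The difficulty in Theorem \ref{main-thm-klt} is that a quasi-\'etale endomorphism need not lift to any resolution, and $Y$ is not known to be klt.
We use the singularities of $X$ instead.
By equidimensionality, quasi-\'etale covers of $Y$ pull back to quasi-\'etale covers of $X$, whose local degrees are bounded.
This produces one cover $Y^\sharp\to Y$ to which all endomorphisms lift, and whose quasi-\'etale covers all become \'etale over a resolution.
The endomorphisms then lift to the canonical modification of $Y^\sharp$.
The use of such \emph{nearly \'etale} maps, and of models with canonical singularities to make them \'etale, goes back to \cite{NZ09}.

\section{Preliminaries}

\begin{notation}
Morphisms and endomorphisms are holomorphic.
A \emph{general} point is a point outside a proper analytic subset.
\begin{itemize}
\item We refer to \cite{Var89} for K\"ahler spaces. A variety which is finite or projective over a K\"ahler variety is K\"ahler, and so is the quotient of a K\"ahler manifold by a finite group. Resolutions of K\"ahler varieties are taken to be K\"ahler.

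\item A \emph{cover} is a finite surjective morphism $h:Y'\to Y$ of normal varieties. We write $e_h(E)$ for its ramification index along a prime divisor $E\subseteq Y'$, and $R_h=\sum_E(e_h(E)-1)E$. The cover is \emph{quasi-\'etale} if $R_h=0$. By the purity of the branch locus and the Grauert--Remmert extension theorem, quasi-\'etale covers of $Y$ correspond to connected finite \'etale covers of $Y_{\reg}$.

\item A cover is determined by its restriction over any dense Zariski open subset. In particular, a cover of $Y$ induces a cover of every normal modification of $Y$.

\item A \emph{fibration} is a dominant meromorphic map $\pi:X\dashrightarrow Y$ which has connected general fibres on a resolution of its graph. For general $y$, the fibre of the graph over $y$ is an irreducible subvariety $X_y\subseteq X$. Two fibrations are \emph{equivalent} if they differ by a bimeromorphic map of the bases.

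\item An \emph{MRC fibration} of a normal K\"ahler variety is a fibration equivalent to the rational quotient of a resolution (cf.~\cite{Cam04}). On a smooth model, its general fibres are rationally connected. Its base is not uniruled (cf.~\cite{GHS03}).
\end{itemize}
\end{notation}

The next two lemmas are standard; see \cite{Fuj02} for the first one in the smooth case.
We include the proofs since our varieties are singular.

\begin{lemma}\label{lem-finite}
A surjective endomorphism $f$ of a K\"ahler variety $(X,\omega)$ is finite.
\end{lemma}
\begin{proof}
By the Fitting decomposition of $f^*$ on $H^2(X,\R)$, we can write $[\omega]=\alpha+f^*\beta$ with $(f^k)^*\alpha=0$ for some $k\ge 1$.
Suppose $f$ maps a subvariety $F$ of dimension $r>0$ to a point.
Then $\int_F\alpha^r=\int_F\omega^r>0$.

Choose a subvariety $W$ with $f^k(W)=F$ and write $\dim W=r+e$.
In $H_{2r}(F,\R)=\R[F]$ we have $f^k_*([\omega]^e\cap[W])=c[F]$.
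Here $c>0$, because $\int_W(f^k)^*\omega^r\wedge\omega^e>0$.
Then
$$0=\int_W(f^k)^*\alpha^r\cdot[\omega]^e=c\int_F\alpha^r>0,$$
which is absurd.
\end{proof}

\begin{lemma}\label{lem-mero}
Let $\pi:X\dashrightarrow Y$ be an MRC fibration of a normal K\"ahler variety, and let $f$ be a surjective endomorphism of $X$.
Then $\pi\circ f=g\circ\pi$ for a unique meromorphic map $g:Y\dashrightarrow Y$.
\end{lemma}
\begin{proof}
Take a resolution $\widetilde X\to X$ on which $\pi$ and $\pi\circ f$ become surjective morphisms $\rho$ and $\varphi$.
A general fibre $F$ of $\rho$ is rationally connected.
If $\dim\varphi(F)>0$, then a general point of $F$ lies on a rational curve which is not contracted by $\varphi$.
This would make $Y$ uniruled.
So $\varphi(F)$ is a point, and the image of $(\rho,\varphi):\widetilde X\to Y\times Y$ is the graph of the required map.
\end{proof}

We now state the results that we use in Sections \ref{sec-ram}--\ref{sec-proof}.
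None of them is needed for Theorem \ref{main-thm-normal}(1).

\begin{theorem}[\cite{Ou25}]\label{thm-ou}
The canonical class of a non-uniruled compact K\"ahler manifold is pseudo-effective.
\end{theorem}

\begin{theorem}\label{thm-pi1}
The following morphisms induce isomorphisms of fundamental groups.
\begin{enumerate}
\item A surjective morphism of compact K\"ahler manifolds with rationally connected general fibres \textup{(\cite{Kol93} in the projective case, \cite{BC16} in general)}.
\item A resolution of a klt complex space \textup{(\cite{Tak03})}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-models}
Let $Y$ be a normal variety.
\begin{enumerate}
\item There is a projective bimeromorphic morphism $Y^c\to Y$, unique up to isomorphism over $Y$, such that $Y^c$ has canonical singularities and $K_{Y^c}$ is ample over $Y$ \textup{(cf.~\cite{Fuj22}, \cite{DHP24})}.
\item There is a projective resolution of $Y$ whose formation commutes with local isomorphisms \textup{(cf.~\cite{Wlo09})}. In particular, every finite \'etale endomorphism of $Y$ lifts to a finite \'etale endomorphism of this resolution.
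\end{enumerate}
\end{theorem}

We call $Y^c$ the \emph{canonical modification} of $Y$.
It is the relative canonical model over $Y$ of any projective resolution.

The last result is \cite[Theorem 1.5]{GKP16} in the algebraic case.
For complex spaces, see \cite{CGGN22}, together with \cite{Fuj22} for the relative minimal model program needed there.
We only use it for singular $X$ in Theorem \ref{main-thm-klt}.

\begin{theorem}\label{thm-max}
Every klt variety $X$ has a quasi-\'etale cover $X^{\max}\to X$ such that all quasi-\'etale covers of $X^{\max}$ are \'etale.
\end{theorem}

\section{Cycle space model}\label{sec-cycle}

In this section, $X$ need not be K\"ahler and the fibration is arbitrary.

\begin{blank}\label{set-cycle}
Let $\cC_e(X)$ be the Barlet space of effective compact $e$-cycles on a variety $X$.
It is a reduced complex space with the following properties.
See \cite{Bar75} or \cite[Chapter 4]{BM19} for (a) and (b), and \cite{Var89}, \cite{BV89} for (c).
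\begin{itemize}
\item[(a)] Let $S$ be a normal variety, and let $\Gamma\subseteq X\times S$ be a subvariety which maps onto $S$ with all fibres of pure dimension $e$. Then there is a morphism $S\to\cC_e(X)$ sending each $s$ to a cycle with support $\Gamma_s$. This cycle is reduced for general $s$.
\item[(b)] The addition of cycles is holomorphic. For a finite morphism $f:X\to X$, the direct image $f_*:\cC_e(X)\to\cC_e(X)$ is holomorphic.
\item[(c)] If $X$ is K\"ahler, then so is $\cC_e(X)$.
\end{itemize}
\end{blank}

The following is the analytic counterpart of \cite[Theorem 4.19]{Nak10} and \cite[Theorem 7.2]{MZ22}.

\begin{theorem}\label{thm-cycle}
Let $X$ be a normal variety.
Every fibration of $X$ is equivalent to a fibration $\pi:X\dashrightarrow Y$ with the following properties.
\begin{enumerate}
\item The variety $Y$ is normal, and it is K\"ahler if $X$ is K\"ahler.
\item The graph of $\pi$ is equidimensional over $Y$.
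\item Let $f$ be a finite surjective endomorphism of $X$, and suppose that $\pi\circ f=g\circ\pi$ for a meromorphic map $g:Y\dashrightarrow Y$. Then $g$ is holomorphic, finite and surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\pi_0:X\dashrightarrow Y_0$ be the given fibration and $e=\dim X-\dim Y_0$.
By the flattening theorem \cite{Hir75}, after a modification of the base, we may assume that $Y_0$ is normal and that the graph of $\pi_0$ is equidimensional over $Y_0$.
By \ref{set-cycle}(a), there is a morphism $c_0:Y_0\to\cC_e(X)$ with $c_0(y)=[X_y]$ for general $y$.
It is generically injective, since $\pi_0$ sends a general point of $X_y$ to $y$.

Let $Y$ be the normalization of the variety $c_0(Y_0)$, and let
$$c:Y\to\cC_e(X)$$
be the induced finite morphism.
Then $Y_0\to Y$ is bimeromorphic, and we get an equivalent fibration $\pi:X\dashrightarrow Y$.
Assertion (1) follows from \ref{set-cycle}(c).
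The graph of $\pi$ is the image of the graph of $\pi_0$.
So its fibre over any $y\in Y$ is $\Supp c(y)$, which proves (2).

We prove (3).
The self-map $g$ is dominant, and hence generically finite.
For general $y$, we have $f(X_y)\subseteq X_{g(y)}$.
Both sides are irreducible of dimension $e$, so they are equal.
Let $\delta$ be the degree of the generically finite map $(f,\pi):X\dashrightarrow X\times Y$ onto its image.
Then $X_y\to X_{g(y)}$ has degree $\delta$ for general $y$, that is,
$$f_*c(y)=\delta\cdot c(g(y)).$$
By \ref{set-cycle}(b), the set
$$T=\{(y,z)\in Y\times Y\mid f_*c(y)=\delta\cdot c(z)\}$$
is a closed analytic subset.
So it contains the graph $\Gamma_g$ of $g$.

We claim that both projections $T\to Y$ have finite fibres.
If $y$ is fixed, then the cycle $c(z)$ is determined, and $c$ is finite.
Now fix $z$.
The cycle $c(y)$ is supported on $f^{-1}(\Supp c(z))$, which has dimension $e$ because $f$ is finite.
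Moreover, each multiplicity of $c(y)$ is at most the largest multiplicity of $\delta\cdot c(z)$.
This leaves finitely many possibilities for $c(y)$, and hence for $y$.
The claim follows.

The first projection $\Gamma_g\to Y$ is now finite and bimeromorphic.
It is an isomorphism since $Y$ is normal, so $g$ is holomorphic.
The finiteness of the second projection shows that $g$ is finite, and hence surjective.
\end{proof}

Pulling back meromorphic functions shows that every surjective endomorphism induces a meromorphic self-map of the algebraic reduction.
So we also obtain the following.

\begin{corollary}
Every normal variety has an algebraic reduction, with normal Moishezon base, to which all its finite surjective endomorphisms descend holomorphically.
\end{corollary}

\section{Ramification divisor}\label{sec-ram}

We first treat the base.
The argument is the one used for manifolds of non-negative Kodaira dimension in \cite{Fuj02}.

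\begin{proposition}\label{prop-qe}
Every surjective endomorphism $g$ of a non-uniruled normal K\"ahler variety $(Y,\omega)$ is quasi-\'etale.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-finite}, $g$ is finite.
We may assume $m:=\dim Y>0$.
Fix a resolution $\mu:\widetilde Y\to Y$.
For $k\ge 1$, choose a compact K\"ahler manifold $W$ with a bimeromorphic morphism $a:W\to\widetilde Y$ and a generically finite morphism $b:W\to\widetilde Y$ such that $\mu\circ b=g^k\circ\mu\circ a$.
Write
$$K_W=a^*K_{\widetilde Y}+E=b^*K_{\widetilde Y}+R.$$
Here $E$ is $a$-exceptional, and $R$ is effective with $(\mu\circ a)_*R=R_{g^k}$.

Let $\theta=(\mu\circ a)^*\omega$, which is a semipositive form.
By Theorem \ref{thm-ou}, $b^*K_{\widetilde Y}\cdot\theta^{m-1}\ge 0$.
Therefore,
$$K_{\widetilde Y}\cdot(\mu^*\omega)^{m-1}=K_W\cdot\theta^{m-1}\ge R\cdot\theta^{m-1}=\int_{R_{g^k}}\omega^{m-1}.$$
By Lelong's inequality and the compactness of $Y$, the volumes of the prime divisors of $Y$ are bounded below by some $\varepsilon>0$.
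Suppose $R_g\neq 0$.
Then $R_{g^k}=\sum_{i=0}^{k-1}(g^i)^*R_g$ is a sum of $k$ non-zero effective integral divisors.
So its volume is at least $k\varepsilon$.
This is impossible for large $k$, since the left hand side above does not depend on $k$.
\end{proof}

Next, we compare multiplicities of fibres to exclude vertical ramification.

\begin{proposition}\label{prop-horizontal}
Let $q:\Gamma\to Y$ be an equidimensional surjective morphism of normal varieties.
Let $h$ and $g$ be finite surjective endomorphisms of $\Gamma$ and $Y$ with $q\circ h=g\circ q$.
If $g$ is quasi-\'etale, then every component of $R_h$ dominates $Y$.
\end{proposition}
\begin{proof}
Let $\mathcal V$ be the set of prime divisors of $\Gamma$ which do not dominate $Y$.
Then $h$ induces a surjective map $\mathcal V\to\mathcal V$.
For $E\in\mathcal V$, the image $q(E)$ is a prime divisor by equidimensionality.
Let $m(E)$ be the multiplicity of $E$ in the pullback of $q(E)$, computed over $Y_{\reg}$.
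Since $q\circ h=g\circ q$ and $g$ is quasi-\'etale, we have
\begin{equation}\label{eq-mult}
e_h(E)\cdot m(h(E))=m(E).
\end{equation}

The set $\mathcal S=\{E\in\mathcal V\mid m(E)>1\}$ is finite by generic smoothness.
By \eqref{eq-mult}, we have $e_h(E)=1$ for $E\in\mathcal V\setminus\mathcal S$, and $h^{-1}(\mathcal S)\subseteq\mathcal S$.
Since $h^{-1}(\mathcal S)$ maps onto the finite set $\mathcal S$, the map $h$ permutes $\mathcal S$.
Multiplying \eqref{eq-mult} over all $E\in\mathcal S$ gives $\prod_{E\in\mathcal S}e_h(E)=1$.
So $e_h(E)=1$ for every $E\in\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm-normal}]
Let $\pi:X\dashrightarrow Y$ be the model of the MRC fibration given by Theorem \ref{thm-cycle}.
Assertion (1) follows from Lemmas \ref{lem-finite} and \ref{lem-mero} and Theorem \ref{thm-cycle}(3).
Assertion (2) is Proposition \ref{prop-qe}.

Let $\Gamma$ be the normalization of the graph of $\pi$.
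Then $f\times g$ induces a finite surjective endomorphism $h$ of $\Gamma$.
The morphism $\Gamma\to X$ is an isomorphism over the complement of a subset of codimension at least two.
So the strict transform of a component of $R_f$ is a component of $R_h$.
Assertion (3) now follows from Proposition \ref{prop-horizontal}.
\end{proof}

\section{Nearly \'etale endomorphisms}

Following the terminology of \cite{NZ09}, we call a cover $Y'\to Y$ \emph{nearly \'etale} if the induced cover of a resolution of $Y$ is \'etale.
The choice of the resolution does not matter, since the fundamental group is a bimeromorphic invariant of compact complex manifolds.
An intermediate cover of a nearly \'etale cover is nearly \'etale.

\begin{proposition}\label{prop-nearly}
Let $Y$ be a normal K\"ahler variety.
Then there is a K\"ahler resolution $M\to Y$ such that every finite nearly \'etale endomorphism of $Y$ lifts to a finite \'etale endomorphism of $M$.
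\end{proposition}
\begin{proof}
Let $Y^c\to Y$ be the canonical modification, and let $M\to Y^c$ be the resolution in Theorem \ref{thm-models}(2).
Both morphisms are projective, so $M$ is K\"ahler.

Let $g$ be a finite nearly \'etale endomorphism of $Y$.
Let $Y_1$ be the normalization of the component of $Y\times_{g,Y}Y^c$ which dominates $Y$.
The projection $a:Y_1\to Y$ is bimeromorphic, and the projection $b:Y_1\to Y^c$ is the cover induced by $g$.

By assumption, $g$ induces an \'etale cover of $M$.
By Theorem \ref{thm-pi1}(2), this is the pullback of an \'etale cover of $Y^c$.
The latter agrees with $b$ over a dense Zariski open subset, so $b$ is \'etale.
Hence $Y_1$ has canonical singularities and $K_{Y_1}=b^*K_{Y^c}$.
Since $b$ maps each fibre of $a$ finitely into a fibre of $Y^c\to Y$, the class $K_{Y_1}$ is $a$-ample.

Thus $a$ is the canonical modification of $Y$.
Identifying $Y_1$ with $Y^c$ over $Y$, we see that $b$ is a finite \'etale endomorphism of $Y^c$ lifting $g$.
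It lifts to $M$ by Theorem \ref{thm-models}(2).
\end{proof}

\section{Proof of Theorem \ref{main-thm-klt}}\label{sec-proof}

\begin{lemma}\label{lem-pullback}
Let $X\dashrightarrow Y$ be a fibration of normal varieties whose graph is equidimensional over $Y$.
Let $Y'\to Y$ be a quasi-\'etale Galois cover.
Then there is a quasi-\'etale Galois cover $X'\to X$ which agrees with the pullback of $Y'\to Y$ over a dense Zariski open subset of $X$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the normalized graph, with projection $q:\Gamma\to Y$.
The pullback of $Y'\to Y$ to $q^{-1}(Y_{\reg})$ is \'etale and Galois.
It is connected, because the general fibres of $q$ are connected.
By equidimensionality, $\Gamma\setminus q^{-1}(Y_{\reg})$ has codimension at least two, and so does its image in $X$.
We thus get a connected \'etale Galois cover of the complement of a subset of codimension at least two in $X$.
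It extends to the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm-klt}]
Let $X\dashrightarrow Y$ be as in Theorem \ref{main-thm-normal}.
For a quasi-\'etale Galois cover $Y'\to Y$, we denote by $X'\to X$ the cover in Lemma \ref{lem-pullback}.

\medskip
{\bf Step 1.}
We find a quasi-\'etale Galois cover $\tau:Y^\sharp\to Y$ such that $X'\to X^\sharp$ is \'etale for every quasi-\'etale Galois cover $Y'\to Y$ dominating $Y^\sharp$.
If $X$ is smooth, then every $X'\to X$ is \'etale by purity, and we take $Y^\sharp=Y$.

In general, let $X^{\max}\to X$ be as in Theorem \ref{thm-max}, and let $d$ be its degree.
Since complex spaces are locally contractible, we can cover $X$ by connected open subsets $U_1,\dots,U_r$ with the following property: each connected component of the preimage of $U_i$ in $X^{\max}$ lies in a simply connected open subset of $X^{\max}$.
Let $n_i(Y')$ be the degree over $U_i$ of a connected component of the preimage of $U_i$ in $X'$.
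It does not depend on the component, as $X'\to X$ is Galois.

We claim that $n_i(Y')\le d$.
Let $X''$ be a component of the normalization of $X'\times_XX^{\max}$.
It is quasi-\'etale, and hence \'etale, over $X^{\max}$.
So every component of the preimage of $U_i$ in $X''$ maps isomorphically onto its image in $X^{\max}$, and has degree at most $d$ over $U_i$.
The claim follows since $X''$ dominates $X'$.

Choose $Y^\sharp$ with $\sum_i n_i(Y^\sharp)$ maximal.
Each $n_i$ can only increase when we pass to a larger cover.
So $n_i(Y')=n_i(Y^\sharp)$ for all $i$ whenever $Y'$ dominates $Y^\sharp$.
Then each component of the preimage of $U_i$ in $X'$ maps with degree one onto a component of the preimage of $U_i$ in $X^\sharp$.
This map is an isomorphism by normality.
Hence $X'\to X^\sharp$ is \'etale.

\medskip
{\bf Step 2.}
We arrange that every surjective endomorphism $g$ of $Y$ lifts to $Y^\sharp$.
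There is nothing to do if $Y^\sharp=Y$.

Otherwise, let $N=\deg\tau$.
The group $\Pi=\pi_1(Y_{\reg})$ is finitely generated.
So the intersection $H$ of all its subgroups of index at most $N$ is a normal subgroup of finite index.
Every endomorphism of $\Pi$ maps $H$ into $H$, because the preimage of a subgroup of index at most $N$ again has index at most $N$.
We replace $Y^\sharp$ by the cover corresponding to $H$.
It dominates the old cover, so it still maximizes $\sum_i n_i$, and Step 1 remains valid.

Since $g$ is finite, the complement of $U=Y_{\reg}\cap g^{-1}(Y_{\reg})$ in $Y_{\reg}$ has codimension at least two.
So $\pi_1(U)=\Pi$, and $g:U\to Y_{\reg}$ induces an endomorphism of $\Pi$, up to conjugation.
This endomorphism preserves $H$, so $g|_U$ lifts to a morphism $\tau^{-1}(U)\to\tau^{-1}(Y_{\reg})$.
The closure of its graph is a component of
$$\{(y,z)\in Y^\sharp\times Y^\sharp\mid g(\tau(y))=\tau(z)\}.$$
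It is finite and bimeromorphic over the first factor.
By normality, the lift extends to a finite surjective endomorphism $g^\sharp$ of $Y^\sharp$.

Let $G$ be the Galois group of $\tau$.
For $\sigma\in G$, the map $g^\sharp\circ\sigma$ is another lift of $g$.
Hence
\begin{equation}\label{eq-group}
g^\sharp\circ\sigma=\sigma'\circ g^\sharp\quad\text{for some }\sigma'\in G.
\end{equation}

\medskip
{\bf Step 3.}
We show that every quasi-\'etale cover $Y'\to Y^\sharp$ is nearly \'etale.
After passing to a larger cover, we may assume that $Y'\to Y$ is Galois.

Choose resolutions $\widetilde X\to X^\sharp$ and $\widetilde Y\to Y^\sharp$ such that the induced map $\rho:\widetilde X\to\widetilde Y$ is holomorphic.
Its general fibres are bimeromorphic to general fibres of $X\dashrightarrow Y$, so they are rationally connected.
By Step 1, $\widetilde X\times_{X^\sharp}X'\to\widetilde X$ is \'etale.
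By Theorem \ref{thm-pi1}(1), it is the pullback of an \'etale cover $Z\to\widetilde Y$.

Let $V\subseteq\widetilde Y$ be a dense Zariski open subset which maps isomorphically into $Y^\sharp_{\reg}$ and over which $\rho$ is smooth.
Both $Z$ and $Y'$ restrict to \'etale covers of $V$, and their pullbacks to $\rho^{-1}(V)$ are isomorphic.
The map $\pi_1(\rho^{-1}(V))\to\pi_1(V)$ is surjective, since $\rho$ has connected fibres.
So $Z$ and $Y'$ agree over $V$.
Therefore, the cover of $\widetilde Y$ induced by $Y'$ is the \'etale cover $Z$.

\medskip
{\bf End of the proof.}
The normal K\"ahler variety $Y^\sharp$ is not uniruled, because it is finite over $Y$.
By Proposition \ref{prop-qe} and Step 3, all its surjective endomorphisms are nearly \'etale.
Let $M\to Y^\sharp$ be the resolution in Proposition \ref{prop-nearly}.
The action of $G$ lifts to $M$, and $M/G\to Y$ is bimeromorphic.
So the induced map $\pi:X\dashrightarrow M/G$ is an MRC fibration.

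Let $f$ be a surjective endomorphism of $X$.
It descends to $Y$ by Theorem \ref{main-thm-normal}.
The resulting map lifts to $Y^\sharp$ by Step 2, and then to a finite \'etale endomorphism $g_M$ of $M$.
The relations \eqref{eq-group} hold on a dense open subset of $M$, and hence everywhere.
So $g_M$ descends to a surjective endomorphism $g$ of $M/G$, and $\pi\circ f=g\circ\pi$.
If $X$ is smooth, then $Y^\sharp=Y$ and $G=\{1\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
By Theorem \ref{thm-pi1}(1), the map $X\dashrightarrow M$ induces an isomorphism $\pi_1(X)\cong\pi_1(M)$.
It identifies $f_*$ with $g_*$ up to conjugation.
Since $g$ is \'etale, $g_*$ is injective and its image has index $\deg g$.
This proves (1).

For (2), let $\Gamma_0\subseteq X\times M$ be the graph and $\Gamma$ its normalization.
The morphism $f\times g$ is \'etale, so the normalization of $(f\times g)^{-1}(\Gamma_0)$ is \'etale over $\Gamma$.
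One of its connected components is $\Gamma$.
Hence $f\times g$ induces an \'etale endomorphism of the K\"ahler variety $\Gamma$.
We conclude by Theorem \ref{thm-models}(2).
\end{proof}

\begin{remark}\label{rem-sharp}
(1) In Theorem \ref{main-thm-klt}, the base cannot always be chosen smooth.
Let $A$ be a two-dimensional complex torus, $X=(A/\pm1)\times\mathbb{P}^1$ and $f=[2]\times\id$.
A smooth base of the MRC fibration is bimeromorphic to a K3 surface, so it is K\"ahler, non-uniruled and simply connected.
By Proposition \ref{prop-qe}, its surjective endomorphisms are automorphisms.
However, $f^s$ induces a map of degree $16^s$ on it.

(2) Although Theorem \ref{thm-cycle} holds for all normal varieties, Proposition \ref{prop-qe} fails without the K\"ahler assumption.
The Hopf surface $(\C^2\setminus\{0\})/\langle 2\rangle$ contains no rational curves, and $(z,w)\mapsto(z^2,w^2)$ induces a ramified endomorphism of it.
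\end{remark}

The klt assumption was used only to bound the local degrees in Step 1.
This suggests the following question.

\begin{question}
Does Theorem \ref{main-thm-klt} hold for every normal K\"ahler variety?
\end{question}

\begin{thebibliography}{CGGN22}

\bibitem[Bar75]{Bar75}
D.~Barlet,
Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie,
Fonctions de plusieurs variables complexes II, Lecture Notes in Math. \textbf{482}, Springer, 1975, 1--158.

\bibitem[BM19]{BM19}
D.~Barlet and J.~Magn\'usson,
Complex analytic cycles I,
Grundlehren Math. Wiss. \textbf{356}, Springer, 2019.

\bibitem[BV89]{BV89}
D.~Barlet and J.~Varouchas,
Fonctions holomorphes sur l'espace des cycles,
Bull. Soc. Math. France \textbf{117} (1989), 327--341.

\bibitem[BC16]{BC16}
Y.~Brunebarbe and F.~Campana,
Fundamental group and pluridifferentials on compact K\"ahler manifolds,
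Mosc. Math. J. \textbf{16} (2016), 651--658.

\bibitem[Cam04]{Cam04}
F.~Campana,
Orbifolds, special varieties and classification theory: an appendix,
Ann. Inst. Fourier \textbf{54} (2004), 631--665.

\bibitem[CGGN22]{CGGN22}
B.~Claudon, P.~Graf, H.~Guenancia and P.~Naumann,
K\"ahler spaces with zero first Chern class: Bochner principle, Albanese map and fundamental groups,
J. Reine Angew. Math. \textbf{786} (2022), 245--275.

\bibitem[DHP24]{DHP24}
O.~Das, C.~Hacon and M.~P\u{a}un,
On the 4-dimensional minimal model program for K\"ahler varieties,
Adv. Math. \textbf{443} (2024), Paper No. 109615.

\bibitem[Fuj02]{Fuj02}
Y.~Fujimoto,
Endomorphisms of smooth projective 3-folds with non-negative Kodaira dimension,
Publ. Res. Inst. Math. Sci. \textbf{38} (2002), 33--92.

\bibitem[Fuj22]{Fuj22}
O.~Fujino,
Minimal model program for projective morphisms between complex analytic spaces,
arXiv:2201.11315.

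\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris and J.~Starr,
Families of rationally connected varieties,
J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus and T.~Peternell,
\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties,
Duke Math. J. \textbf{165} (2016), 1965--2004.

\bibitem[Hir75]{Hir75}
H.~Hironaka,
Flattening theorem in complex-analytic geometry,
Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[HP11]{HP11}
A.~H\"oring and T.~Peternell,
Non-algebraic compact K\"ahler threefolds admitting endomorphisms,
Sci. China Math. \textbf{54} (2011), 1635--1664.

\bibitem[Kol93]{Kol93}
J.~Koll\'ar,
Shafarevich maps and plurigenera of algebraic varieties,
Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[MaZ26a]{MaZ26a}
S.~Matsumura and G.~Zhong,
A note on compact K\"ahler varieties with pseudo-effective tangent sheaf,
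arXiv:2609.07069.

\bibitem[MaZ26b]{MaZ26b}
S.~Matsumura and G.~Zhong,
Positivity of compact K\"ahler varieties admitting an int-amplified endomorphism,
arXiv:2609.09869.

\bibitem[MZ22]{MZ22}
S.~Meng and D.-Q.~Zhang,
Kawaguchi--Silverman conjecture for certain surjective endomorphisms,
Doc. Math. \textbf{27} (2022), 1605--1642.

\bibitem[Nak10]{Nak10}
N.~Nakayama,
Intersection sheaves over normal schemes,
J. Math. Soc. Japan \textbf{62} (2010), 487--595.

\bibitem[NZ09]{NZ09}
N.~Nakayama and D.-Q.~Zhang,
Building blocks of \'etale endomorphisms of complex projective manifolds,
Proc. Lond. Math. Soc. (3) \textbf{99} (2009), 725--756.

\bibitem[Ou25]{Ou25}
W.~Ou,
A characterization of uniruled compact K\"ahler manifolds,
arXiv:2501.18088.

\bibitem[Tak03]{Tak03}
S.~Takayama,
Local simple connectedness of resolutions of log-terminal singularities,
Internat. J. Math. \textbf{14} (2003), 825--836.

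\bibitem[Var89]{Var89}
J.~Varouchas,
K\"ahler spaces and proper open morphisms,
Math. Ann. \textbf{283} (1989), 13--52.

\bibitem[W{\l}o09]{Wlo09}
J.~W{\l}odarczyk,
Resolution of singularities of analytic spaces,
Proceedings of G\"okova Geometry-Topology Conference 2008, G\"okova, 2009, 31--63.

\end{thebibliography}
\end{document}
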